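\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{A short proof of polynomial solvability for\\ minimum-concave-cost flow in a two-dimensional grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahmed, He, Li and Nemhauser proved that minimum-concave-cost flow in an uncapacitated grid is polynomially solvable when the number of rows is fixed and one row contains all sources. They also found two polynomially solvable capacitated cases. We give short, self-contained proofs of all three theorems, with smaller running times. We label the cells of the grid with cumulative flows, and compute each label along a shortest walk to the boundary that crosses only arcs whose flow is at a bound. In the uncapacitated case such a walk never descends after it has climbed. This one observation replaces the special spanning tree and the five structural lemmas of the original proof.
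\end{abstract}

\section{Introduction}
Write $[N]=\{1,\dots,N\}$. The $L$-by-$T$ grid $G=(V,A)$ has a vertex $v_{l,t}$ for each row $l\in[L]$ and column $t\in[T]$, \emph{forward arcs} $(v_{l,t},v_{l,t+1})$, and \emph{downward arcs} $(v_{l,t},v_{l+1,t})$. Each vertex $v$ has a supply $b_v$, and the supplies add up to zero. Vertices of positive supply are \emph{sources}, and those of negative supply are \emph{sinks}. Each arc $a$ has a capacity $U_a\in[0,\infty]$ and a concave cost function $c_a$. The minimum-concave-cost flow problem in the grid (MFG) is
\begin{equation}\label{eq:mfg}
\begin{array}{lll}
\text{minimize} & \sum_{a\in A}c_a(f_a) &\\[2pt]
\text{s.t.} & \sum_{a\text{ leaving }v}f_a-\sum_{a\text{ entering }v}f_a=b_v, & v\in V,\\[2pt]
 & 0\le f_a\le U_a, & a\in A.
\end{array}
\end{equation}
It is called the U-MFG if all capacities are infinite, and the C-MFG otherwise. With rows as echelons and columns as periods, it models lot sizing in a serial supply chain.

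Let $K$ be the number of distinct finite capacities, and let $K_1$ be the same count for the downward arcs alone. Ahmed, He, Li and Nemhauser~\cite{AHLN} established the three polynomially solvable cases in Table~\ref{tab}. We prove all three again. Our bounds imply theirs for all values of the parameters, constant or not. As in~\cite{AHLN}, an arithmetic operation, a comparison of real numbers, and an evaluation of some $c_a$ each take one step. The NP-hardness results of that paper are separate statements, and we do not revisit them.

\begin{table}[htb]
\caption{The three cases. Theorem numbers refer to the arXiv version of~\cite{AHLN}. In the last column $L$, $K$ and $K_1$ are constants.}
\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{5.2cm}|l|l}
\hline\hline
Case & Bound in~\cite{AHLN} & This paper\\
\hline
C-MFG, sources and sinks in at most two rows (Theorem 3.1) & $O(L^{4KL-4K+1}T^{4KL+4L-4K-3})$ & $O(T^{2(K+1)(L-1)+1})$\\
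C-MFG, $L=2$ (Theorem 3.3) & $O(T^{4K_1+7})$ & $O(T^{2K_1+3})$\\
U-MFG, sources in one row, sinks anywhere (Theorem 4.1) & $O(LT^{8L^2-12L+5})$ & $O(T^{4(L-1)^2+1})$\\
\hline
\end{tabular}
\end{table}

The third case answered a question of He, Ahmed and Nemhauser~\cite{HAN} and has by far the longest proof. That proof extends the support of an extreme flow to a spanning tree in which every vertex is reachable from row one. It then deletes a tree arc, sorts the vertices into three types, and uses five lemmas, resting on a fact about crossing paths in the plane, to limit how the types alternate along a row. Here this work is done by Lemma~\ref{lem:shortcut}, which needs only that a row segment with no source and no inflow has no outflow. We use no spanning tree and no topology. The two capacitated cases also merge into one statement.

We now describe the related work and the ideas we borrow. Zangwill~\cite{Z} solved the U-MFG with one source and all sinks in the last row. For constant $L$, the paper~\cite{HAN} allows either one source and arbitrary sinks, or one row of sources and two rows of sinks. Later, Zhao and Zhang~\cite{ZZ} gave a polynomial algorithm for the uncapacitated single-source problem when a fixed number of rows contain sinks. For a whole row of sources and arbitrary sinks, we know of no argument other than that of~\cite{AHLN}.

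Our algorithm is the column-by-column dynamic program of~\cite{AHLN} in different coordinates. These coordinates, cumulative flows, are classical in lot sizing: see Florian and Klein~\cite{FK}, van Hoesel et al.~\cite{HRRW} for serial supply chains, and Mehiri, Absi and Suzanne~\cite{MAS} for a recent general treatment of one production level. Viewing them as labels on faces is the potential method for planar flows of Hassin~\cite{H} and Miller and Naor~\cite{MN}. Lemma~\ref{lem:exit} is a standard perturbation argument, which Papadopoulos~\cite{P} uses in the same coordinates for one production level. What we add is the choice of a \emph{shortest} walk in that lemma and the resulting shortcut argument.

Section~\ref{sec:method} gives the reformulation and the algorithm. Sections~\ref{sec:C} and~\ref{sec:U} treat the C-MFG and the U-MFG, and can be read in either order. Section~\ref{sec:ext} adds backward arcs, and Section~\ref{sec:end} concludes.

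\section{Methodology}\label{sec:method}
As in~\cite{AHLN}, we take the instance to be feasible. Since $G$ is acyclic, every feasible flow decomposes into paths from sources to sinks. This has two consequences. First, the feasible set $P_F$ of~\eqref{eq:mfg} is a polytope, so by concavity one of its extreme points is optimal. Second, no flow touches a row above all sources or below all sinks, so such rows may be deleted. We also take $L,T\ge2$, since otherwise $G$ is a path and the feasible flow is unique.

\subsection{Cumulative flows and the algorithm}
Let $b_{l,t}$ be the supply of $v_{l,t}$, and let $x_{l,t}$ and $y_{l,t}$ be the flows on the forward and downward arcs leaving it. To treat the border uniformly, regard $x_{l,0}$, $x_{l,T}$, $y_{0,t}$ and $y_{L,t}$ as flows on \emph{dummy arcs} of capacity and cost zero. Hypotheses about capacities never refer to dummy arcs. The balance equations become
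\begin{equation}\label{eq:bal}
x_{l,t}-x_{l,t-1}+y_{l,t}-y_{l-1,t}=b_{l,t},\qquad l\in[L],\ t\in[T].
\end{equation}

A \emph{cell} is a pair $(l,t)$ with $0\le l\le L$ and $0\le t\le T$, and $l$ is its \emph{level}. Picture it as the square between rows $l,l+1$ and columns $t,t+1$, so that level $0$ is on top. Put
\[
h(l,t)=\sum_{s=1}^t y_{l,s},\qquad B_l(t)=\sum_{s=1}^t b_{l,s}.
\]
Then $B_l(0)=0$, and $h(l,t)=0$ whenever $l\in\{0,L\}$ or $t=0$. The definition of $h$ and summation of~\eqref{eq:bal} along a row give
\begin{equation}\label{eq:h}
y_{l,t}=h(l,t)-h(l,t-1),\qquad x_{l,t}=B_l(t)+h(l-1,t)-h(l,t).
\end{equation}
Conversely, for any array $h$, the numbers defined by~\eqref{eq:h} satisfy~\eqref{eq:bal}. They form a feasible flow as soon as each of them, dummies included, lies between zero and its capacity.

\begin{proposition}\label{prop:dp}
Suppose we are given a list $S$ of at most $M$ numbers that contains $h(l,t)$ for all $l\in[L-1]$, all $t\in[T]$, and all extreme points of $P_F$. Then the MFG can be solved in $O(LTM^{2L-2})$ time.
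\end{proposition}
\begin{proof}
Build a graph with stages $0,\dots,T$, whose nodes at stage $t$ are candidates for the column $h(\cdot,t)$. Stage $0$ has only the zero vector, and each later stage has all vectors in $\{0\}\times S^{L-1}\times\{0\}$. By~\eqref{eq:h}, a node at stage $t-1$ and a node at stage $t$ determine $x_{l,t}$ and $y_{l,t}$ for every $l$. If these flows respect their bounds, join the first node to the second by an edge whose length is the total cost of these flows.

Every path from stage $0$ to stage $T$ gives a feasible flow whose cost is the length of the path, and every extreme point arises in this way. Hence a shortest path gives an optimal flow. The graph is acyclic and is built from at most $TM^{2L-2}$ pairs of nodes, each handled in $O(L)$ time.
\end{proof}

\subsection{Extreme points and exit walks}
Fix an extreme point of $P_F$. A \emph{step} moves from a cell to an adjacent cell, up, down, left or right. It \emph{crosses} the arc whose equation in~\eqref{eq:h} involves these two cells. The step is \emph{tight} if the flow on that arc equals zero or its capacity. In particular, a step across a dummy arc is tight.

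\begin{lemma}\label{lem:exit}
From every cell, some walk of tight steps reaches level $0$ or level $L$.
\end{lemma}
\begin{proof}
Let $C$ be the set of cells reachable from the given cell by tight steps, and suppose that it misses both levels. Add $\varepsilon$ to $h$ on $C$. By~\eqref{eq:h}, this changes the flow exactly on the arcs crossed by steps leaving $C$. There is at least one such step, and none of them is tight. So for small $\varepsilon>0$, the shifts by $\varepsilon$ and $-\varepsilon$ give two distinct feasible flows whose midpoint is our extreme point, a contradiction.
\end{proof}

Call such a walk with the fewest steps an \emph{exit walk} of the cell. It repeats no cell, and only its last cell lies in level $0$ or $L$. Since $h=0$ there, the value of $h$ at the first cell can be read off along the walk. This is how we find the list $S$.

\section{The C-MFG}\label{sec:C}
\begin{theorem}\label{thm:C}
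Suppose that two rows contain all sources and sinks. Let the forward arcs in these two rows have arbitrary capacities, and let the remaining arcs have at most $k$ distinct finite capacities. Then the MFG can be solved in $O(LTM^{2L-2})$ time, where $M=6T(3LT)^k$.
\end{theorem}
\begin{proof}
After deleting unused rows, the two rows are $1$ and $L$, so $B_2,\dots,B_{L-1}$ vanish. Let $W_1,\dots,W_k$ be the finite capacities of the remaining arcs. An exit walk of a cell $(l,t)$ with $l\in[L-1]$ has at most $N=(L-1)(T+1)$ steps. By~\eqref{eq:h}, its last step starts from a cell of value
\[
h(1,p)=B_1(p)-x_{1,p}\qquad\text{or}\qquad h(L-1,p)=x_{L,p}-B_L(p),
\]
where $0\le p\le T$ and the flow shown is zero or at capacity. This value $\alpha$ is therefore one of at most $4(T+1)\le 6T$ numbers known from the input.

Every earlier step crosses a dummy arc, a downward arc, or a forward arc in rows $2,\dots,L-1$, so it changes $h$ by zero or by some $\pm W_j$. Hence
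\[
h(l,t)=\alpha+n_1W_1+\dots+n_kW_k\qquad\text{with integers }|n_j|\le N.
\]
As $2N+1\le3LT$, there are at most $M$ such expressions. List them and apply Proposition~\ref{prop:dp}.
\end{proof}

\begin{corollary}
The first two bounds of~\cite{AHLN} in Table~\ref{tab} hold.
\end{corollary}
\begin{proof}
Grids of bounded size take constant time. In the first case take $k=K\ge1$; for $LT\ge9$ we have $M\le 2T(LT)^{2K}\le L^{2K}T^{2K+2}$. In the second take $k=K_1$; for $T\ge6$ we have $M=(6T)^{K_1+1}\le T^{2K_1+2}$. Substitute these in Theorem~\ref{thm:C}.
\end{proof}

\section{The U-MFG}\label{sec:U}
\begin{theorem}\label{thm:U}
If one row contains all sources, then the U-MFG can be solved in $O\bigl(LT(T+1)^{4(L-1)^2}\bigr)$ time.
\end{theorem}

\noindent This implies the third bound of~\cite{AHLN}, because $T+1\le T^2$ and $8(L-1)^2+1\le8L^2-12L+5$.

After deleting unused rows, all sources are in row one. A step is now tight exactly when it crosses an arc with zero flow.

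\begin{lemma}\label{lem:shortcut}
In an exit walk, no down step comes after an up step.
\end{lemma}
\begin{proof}
Otherwise the walk contains an up step and a later down step with only horizontal steps between them, as in Figure~\ref{fig}:
\[
(l,i)\to(l-1,i)\to\dots\to(l-1,j)\to(l,j).
\]
The walk stops on reaching level $0$, so $l\ge2$ and row $l$ has no source. Reading this piece backwards if necessary, assume $i<j$. Its steps are tight, so $x_{l,i}=0$ and $y_{l-1,s}=0$ for $i<s\le j$. Thus no flow enters the segment $\{v_{l,i+1},\dots,v_{l,j}\}$. As the segment has no source, no flow leaves it, and so $y_{l,s}=0$ for $i<s\le j$. But then the straight walk from $(l,i)$ to $(l,j)$ consists of tight steps and is shorter than the piece, a contradiction.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.7cm,y=1.15cm,>=stealth]
\foreach \r in {-1,0,1}{
  \foreach \c in {0,1,2,3}{\draw[->,gray] (\c+0.07,\r)--(\c+0.93,\r);}
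  \foreach \c in {0,1,2,3,4}{\draw (\c,\r) circle (2.2pt);}
}
\foreach \r in {0,1}{
  \foreach \c in {0,1,2,3,4}{\draw[->,gray] (\c,\r-0.1)--(\c,\r-0.9);}
}
\foreach \c in {1,2,3}{\fill (\c,0) circle (2.6pt);}
\draw[->,very thick] (0.5,-0.45)--(0.5,0.5)--(3.5,0.5)--(3.5,-0.45);
\draw[->,very thick,dashed] (0.5,-0.45)--(3.42,-0.45);
\node[below] at (0.5,-0.45) {\small $(l,i)$};
\node[below] at (3.5,-0.45) {\small $(l,j)$};
\node[left] at (-0.15,0) {\small row $l$};
\end{tikzpicture}
\caption{If no flow crosses the solid walk, then none reaches the black vertices, so none crosses the dashed shortcut.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Follow an exit walk of $(l,t)$. By~\eqref{eq:h}, a horizontal step leaves $h$ unchanged, an up step from $(m,p)$ subtracts $B_m(p)$, and a down step from $(m,q)$ adds $B_{m+1}(q)$. By Lemma~\ref{lem:shortcut}, at most one down step and at most one up step start from each level $m\in[L-1]$. The walk ends at the value zero, so
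\[
h(l,t)=\sum_{m=1}^{L-1}\bigl(B_m(p_m)-B_{m+1}(q_m)\bigr)\qquad\text{for some }p_m,q_m\in\{0,\dots,T\},
\]
where we take $p_m=0$ or $q_m=0$ if the corresponding step does not occur. List these $M=(T+1)^{2L-2}$ sums in $O(LM)$ time and apply Proposition~\ref{prop:dp}.
\end{proof}

\section{Extension to grids with backward arcs}\label{sec:ext}
It is remarked in~\cite{AHLN} that polynomial solvability survives the addition of backward arcs $(v_{l,t+1},v_{l,t})$. Our proofs cover this too. The feasible set may now be unbounded, so assume that an optimal flow exists. Some extreme point is then optimal, since a concave function that attains its minimum on a closed convex set containing no line attains it at an extreme point~\cite[Corollary~32.3.1]{R}.

Let $x_{l,t}$ be the net forward flow on a pair of opposite arcs, and call a step across the pair tight if both flows are at bounds. Equations~\eqref{eq:bal} and~\eqref{eq:h} are unchanged. At an extreme point, at least one arc of each pair is at a bound, since otherwise both flows could be shifted by $\pm\varepsilon$. So a net flow need only be split over its pair in at most four ways, and the algorithm takes the cheapest feasible one. This also settles the deleted rows, where all net flows are zero.

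In Lemma~\ref{lem:exit}, a change of net flow is made on the arc of the pair that is not at a bound. Lemma~\ref{lem:shortcut} holds because both ends of the segment are crossed by tight steps, and Theorem~\ref{thm:U} follows with the same bound. In Theorem~\ref{thm:C}, a tight pair has at most four possible net flows, and each step still changes each $n_j$ by at most one. That theorem therefore holds with $M$ doubled.

\section{Conclusions}\label{sec:end}
All three polynomial cases of~\cite{AHLN} follow from reading cumulative flows along exit walks. With sources and sinks in two rows, only the last step of the walk involves the supplies. With no capacities and one row of sources, the walk crosses each row at most twice. Our exponents still grow with $L$, so these proofs do not address the question raised in~\cite{AHLN} about the C-MFG with constant $K$, sources and sinks in two rows, and $L$ part of the input.

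\end{document}
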